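\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}

\begin{document}

\title{Succinct oblivious RAM with optimal overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oblivious RAM (ORAM) stores an array of $n$ words of $w=\Theta(\log n)$ bits
on a server and hides which entries are accessed.
Its overhead is the amortized number of server cells probed per operation,
and its redundancy is the number of bits it uses beyond $nw$.
Assuming one-way functions, we give an ORAM with $O(1)$ words of client memory,
optimal overhead $O(\log n)$, and redundancy $O(n\log\log n/\log n)$,
which is $o(1)$ bits per word.
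More generally, we obtain overhead $O(t)$ and redundancy $O(n\log\log n/t)$ for
every polylogarithmic $t\geq\log n$.
We also prove that overhead $t$ forces redundancy $\Omega(n/t)$ in the cell
probe model, so the trade-off is optimal up to a factor of $\log\log n$.
In comparison, the ORAM of Asharov et al.\ [JACM 2023] and the ORAM of
Onodera and Shibuya [STACS 2018] have overhead $O(\log n)$ and $O(\log^2 n)$,
respectively, and both have redundancy $\Theta(n\log n)$.
\end{abstract}

\section{Introduction}

An \emph{oblivious RAM} (ORAM) lets a client with little memory keep an array on
an untrusted server, and read and write it without revealing which entries are
used~\cite{Goldreich87,GoldreichO96}.
In the standard setting the array has $n$ words of $w=\Theta(\log n)$ bits,
the cells of the server have $w$ bits, and the client has $O(1)$ words.
Most of the work on this problem concerns the \emph{overhead}, which is the
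amortized number of cells probed per operation.
Larsen and Nielsen~\cite{LarsenN18} proved that the overhead is
$\Omega(\log n)$.
Asharov et al.~\cite{OptORAMa}, building on Patel et al.~\cite{PanORAMa},
matched this bound assuming one-way functions.
Their ORAM occupies a constant factor more space than the array.

Onodera and Shibuya~\cite{OnoderaS18} raised the question whether an ORAM can be
\emph{succinct}, that is, use $(1+o(1))nw$ bits, without giving up the best
known overhead and client memory.
Such an ORAM makes any succinct data structure oblivious and keeps it succinct.
They gave constructions with overhead $O(\log^2 n)$ and $\omega(\log n)$ words
of client memory.
These constructions store $\Theta(\log n)$ bits of metadata with every word,
so they are succinct only when $w=\omega(\log n)$.
To our knowledge, no succinct ORAM with polylogarithmic overhead was known in
the standard setting.

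We show that succinctness is compatible with optimal overhead, and we determine
the required space up to a factor of $\log\log n$ in the lower order term.
The \emph{redundancy} of an ORAM is the total number of bits of the client and
the server, including temporary workspace, minus $nw$.

\begin{theorem}\label{thm:upper}
Assume that one-way functions exist, and let $\log n\leq t\leq\log^{O(1)}n$.
There is an ORAM with $O(1)$ words of client memory, overhead $O(t)$, and
redundancy $O(n\log\log n/t)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\leq t\leq\sqrt n/2000$.
Every ORAM with overhead $t$ and at most $nw/100$ bits of client memory has
redundancy $\Omega(n/t)$.
\end{theorem}

Thus, overhead $O(\log n)$ is possible in $nw+o(n)$ bits.
The bound of Theorem~\ref{thm:upper} also covers the space needed for
encryption.
Theorem~\ref{thm:lower} makes no assumption on how the array is encoded.
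It implies that an ORAM with redundancy $o(\sqrt n)$ has overhead
$\Omega(\sqrt n)$.
Table~\ref{tab:results} compares the results.
Like the ORAM of Asharov et al., ours is amortized and computationally secure.
The overhead of Onodera and Shibuya holds in the worst case, and their access
pattern is statistically hidden.
We do not obtain these two properties, and we count only probes and not the
local computation of the client.

\begin{table}
\caption{ORAMs for $n$ words of $\Theta(\log n)$ bits.\label{tab:results}}
\medskip
\centering
\begin{tabular}{llll}
\toprule
 & Overhead & Redundancy (bits) & Client (words)\\
\midrule
Goldreich~\cite{Goldreich87} & $O(\sqrt n\log n)$ & $\Theta(n\log n)$ & $O(1)$\\
Onodera and Shibuya~\cite{OnoderaS18} & $O(\log^2 n)$ & $\Theta(n\log n)$
 & $\omega(\log n)$\\
Asharov et al.~\cite{OptORAMa} & $O(\log n)$ & $\Theta(n\log n)$ & $O(1)$\\
Theorem~\ref{thm:upper}, $t=\log n$ & $O(\log n)$ & $O(n\log\log n/\log n)$
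 & $O(1)$\\
Theorem~\ref{thm:upper} & $O(t)$ & $O(n\log\log n/t)$ & $O(1)$\\
Theorem~\ref{thm:lower} & $t$ & $\Omega(n/t)$ & $\leq n/100$\\
\bottomrule
\end{tabular}
\end{table}

As in the square-root ORAM of Goldreich~\cite{Goldreich87}, we store the array in
pseudorandom order and reshuffle it after every epoch.
An epoch has $\Theta(n/t)$ operations, so a reshuffle can use only $O(n)$ probes.
It is known that shuffling is cheaper when the server has seen the positions of
only a few words.
This idea is due to Patel, Persiano, and Yeo~\cite{CacheShuffle}, and the
randomness of the unseen positions is also reused in~\cite{PanORAMa,OptORAMa}.
Our shuffle must in addition work in place, with $O(1)$ client words, on words
that carry no identifiers.
It first scatters the requested words secretly, and then restores a pseudorandom
order by a permutation that can be shown to the server.
Two components make this possible.
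The first is a table for a sparse random set, with $O(\log\log n)$ bits per key
and a constant number of non-adaptive probes.
It tells the client which word is in a given cell.
The second is a linear time procedure for applying a random permutation in place
with $o(n)$ bits of workspace.

Section~\ref{sec:oram} contains the definitions and the known results that we use.
The two components are given in Sections~\ref{sec:tables} and~\ref{sec:permute}.
We prove Theorem~\ref{thm:upper} in Section~\ref{sec:structure} and
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Oblivious RAMs}\label{sec:oram}

Let $[n]=\{0,\ldots,n-1\}$. Logarithms are to base~2, and $n$ is sufficiently
large.
A probability is \emph{negligible} if it is $n^{-\omega(1)}$.
Adversaries are non-uniform and run in time $n^{O(1)}$.
The number of operations is bounded by an arbitrary fixed polynomial in $n$,
so a counter fits in $O(1)$ words.

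An ORAM maintains an array of $n$ words, initially zero, under read and write
operations that are given online.
A \emph{probe} reads or writes one cell of the server.
The \emph{access pattern} of an operation is the sequence of addresses and types
of its probes.
Consider an adversary that chooses each operation after seeing the access
patterns of the previous ones. We require the following.
\begin{enumerate}
\item The probability that some read returns a wrong value is negligible.
\item There is a polynomial time \emph{simulator}, which is told only when an
operation occurs, such that the adversary distinguishes its output from the real
access patterns with negligible advantage.
\end{enumerate}
The ORAM has \emph{overhead} $t$ if every sequence of $q\geq n$ operations makes
at most $tq$ probes, including initialization.
As usual, the adversary does not see the contents of the cells.
Lemma~\ref{lem:encryption} removes this assumption for our construction.

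One-way functions yield pseudorandom functions~\cite{HILL99,GGM86}.
Following the usual convention, we do not charge the client for a constant
number of keys or for evaluating these functions.
(With keys of length $n^\varepsilon$ for a small constant $\varepsilon$,
charging for them would add $O(\sqrt n)$ bits to the redundancy.)
A pseudorandom function yields polynomially many independent pseudorandom
permutations of sets of polynomial size, which remain indistinguishable from
uniform when all their values are revealed~\cite{MorrisR14}.
The client evaluates and inverts them with $O(1)$ words and no probes.

We need two results of Asharov et al.

\begin{lemma}[\cite{OptORAMa}]\label{lem:optorama}
If one-way functions exist, there is an ORAM for $n$ words with $O(1)$ words of
client memory, $O(n)$ server cells, and overhead $O(\log n)$.
\end{lemma}

\begin{lemma}[Tight compaction~\cite{OptORAMa}]\label{lem:compaction}
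There is a deterministic algorithm that receives an array of $N\leq n$ records of
$O(1)$ words, some of them marked, and permutes the array so that the marked
records come first.
It uses $O(1)$ words of client memory and makes $O(N)$ probes, and its access
pattern depends only on $N$.
It copies the contents of the records without inspecting them.
\end{lemma}

Our procedures make \emph{direct} probes and also call smaller ORAMs.
The \emph{schedule} of a procedure lists, in order, the addresses and types of
its direct probes and the name of the ORAM used in each call.
It does not include the arguments of the calls.
A procedure that makes no direct probes and at most $N$ calls to two ORAMs can be
given a fixed schedule of $2N$ calls, by alternating between the ORAMs and adding
dummy calls.

\begin{lemma}\label{lem:exchange}
Consider $N$ cells of which at most $M\leq N$ are marked, and suppose that the
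marked cells are assigned distinct entries of some ORAM.
Suppose that the client can compute without probes whether a given cell is marked
and which entry is assigned to it.
Then the content of every marked cell can be exchanged with its entry, using
$O(N)$ direct probes, $2M$ calls, and $O(N)$ cells of workspace.
The schedule is fixed, and each of the $N$ cells is read once and then written
once.
\end{lemma}
\begin{proof}
Copy the cells to the workspace, attach to each word its index, and compact the
resulting records.
Then read and rewrite the first $M$ records.
For a marked record, exchange its word with its entry using two calls.
For an unmarked record, make two dummy calls.

It remains to undo the compaction and copy the words back.
Once the marks are fixed, the compaction acts on the contents of the records by
assignments $y\gets x$ and $y\gets0$, where $x\neq y$ are cells or client
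registers.
This is a linear map over $\mathbb F_2$, and its restriction from the input cells
to the output cells is a permutation matrix $P$.
During the compaction we write the assignments to a log, using $O(1)$ cells per
probe.
We now run the transposed program.
Namely, set to zero all the cells and registers of the linear map except the
output cells, and go over the log backward, replacing each $y\gets x$ by
$x\gets x\oplus y$ followed by $y\gets0$.
This applies $P^T=P^{-1}$.
The program reads and rewrites the cells probed by the compaction in reverse
order, so its access pattern is fixed.
\end{proof}

\section{Sparse tables}\label{sec:tables}

In Sections~\ref{sec:tables}--\ref{sec:structure}, $g$ and $c$ are integers with
$\log n\leq g\leq\log^{O(1)}n$ and $c=\Theta(\log n/\log\log n)$. Define
\[
\ell=cg,\qquad G=\ell^2,\qquad B=G/g,\qquad m=n/g,
\]
and assume that $8G$ divides $n$.
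The elements of $[n]$ are called \emph{locations}.
The $m$ multiples of $g$ in $[n]$ are called \emph{slots}, and $C$ is the set of
slots.
The other locations are \emph{main} locations.

Partition $[n]$ into \emph{groups} of $G$ consecutive locations, and arrange
each group row by row as an $\ell\times\ell$ matrix.
Every row contains $c$ slots and every group contains $B$ slots.
The \emph{offset} of a location $p$ is $p\bmod G$, and it takes $O(\log\log n)$
bits.

A \emph{sparse table} stores values of $O(\log\log n)$ bits for some locations,
which are its \emph{keys}.
It has a bucket for every row and for every column of every group.
A bucket has room for $13c$ entries, and an entry consists of the offset of a key
and its value.
A new key is put in the bucket of its row if this bucket is not full, and in the
bucket of its column otherwise.
If both buckets are full, the table \emph{overflows}.
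Values may be changed, but keys are not deleted.

A bucket takes $O(c\log\log n)=O(w)$ bits.
Hence, a lookup or an update of $p$ takes $O(1)$ probes, and as in cuckoo
hashing~\cite{PaghR04}, the probed addresses depend only on $p$.
The table has $2n/\ell$ buckets, so its size is $O(n\log\log n/g)$ bits.
A single bucket is too small to make the overflow probability negligible.
The next lemma shows that two buckets suffice.
We say that a random set $Z\subseteq[n]$ is \emph{$\theta$-spread} if
$\Pr[S\subseteq Z]\leq\theta^{|S|}$ for every $S\subseteq[n]$.

\begin{lemma}\label{lem:table}
Let $Z$ be $(2/g)$-spread.
Except with negligible probability, no sequence of insertions of keys from
$C\cup Z$ causes an overflow.
\end{lemma}
\begin{proof}
Call a row \emph{heavy} if it contains at least $12c$ elements of $Z$.
The probability that $c$ given rows are all heavy is at most
\[
\binom{\ell}{12c}^{c}\left(\frac2g\right)^{12c^2}
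\leq\left(\frac e6\right)^{12c^2}\leq2^{-12c^2}.
\]
There are at most $n\ell^c=n^{O(1)}$ ways to choose a group and $c$ of its rows,
and $c^2=\omega(\log n)$.
Therefore, except with negligible probability, every group has fewer than $c$
heavy rows.
The keys of a row that is not heavy all fit in the bucket of that row.
So the bucket of a column receives only keys from heavy rows, at most one from
each, and it is never full.
\end{proof}

\section{Permuting in place}\label{sec:permute}

Suppose that every location holds a word, and that we want to move the word in
$p$ to $\tau(p)$ for all $p$.
Following the cycles of $\tau$ requires a way to recognize the cycles that were
already handled, and we cannot afford one bit per location.
We combine a short bit vector with the cycle leader method
(see Fich, Munro, and Poblete~\cite{FichMP95}).

\begin{lemma}\label{lem:permute}
There is a deterministic algorithm that applies a permutation $\tau$ of $[n]$,
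given by an oracle, using $O(n/g)$ bits of workspace on the server and $O(1)$
words of client memory.
It reads every location once and later writes it once, and the sequence of its
probes and oracle queries depends only on $\tau$.
If $\tau$ is uniformly random, this sequence has length $O(n)$ except with
negligible probability.
\end{lemma}
\begin{proof}
To \emph{rotate} a cycle, walk along it while carrying one word.
The workspace consists of a bit for every location in $[m]$ and a counter for
every group, which is $O(m+nw/G)=O(n/g)$ bits.
The algorithm has two passes.
\begin{enumerate}
\item For $p=0,\ldots,m-1$, if the bit of $p$ is not set, rotate the cycle of $p$.
For every location on the cycle, increment the counter of its group, and set its
bit if it is in $[m]$.
\item For every group whose counter is less than $G$, and every $p\geq m$ in this
group, follow $\tau$ from $p$ until reaching a location $p'\leq p$.
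If $p'=p$, rotate the cycle of $p$.
\end{enumerate}
A cycle that meets $[m]$ is rotated once in the first pass and not in the second.
A cycle that avoids $[m]$ is rotated once in the second pass, from its minimum.
The first pass and the scan of the counters take $O(n)$ steps.

Let $\tau$ be uniform and let $h=\lceil g\log^2n\rceil$.
Each step of a walk in the second pass enters $[m]$ with conditional probability
at least $m/n=1/g$.
So the probability that some $p\geq m$ has a walk of more than $h$ steps is at
most $n(1-1/g)^h$, which is negligible.
The union of the cycles that avoid $[m]$ is invariant under $\tau$, and a fixed
set of size $k$ is invariant with probability $1/\binom nk$.
Hence, this union has size at least $h$ with probability at most
\[
\sum_{k=h}^{n-m}\binom{n-m}{k}\Big/\binom nk
\leq\sum_{k\geq h}(1-1/g)^k=g(1-1/g)^h,
\]
which is also negligible.
If neither event occurs, the second pass handles fewer than $h$ groups, in
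$O(h^2G)=o(n)$ steps.
\end{proof}

\section{The data structure}\label{sec:structure}

Theorem~\ref{thm:upper} follows from two applications of the following reduction.

\begin{lemma}\label{lem:reduction}
Assume that one-way functions exist.
If there is an ORAM for $m=n/g$ words with overhead $t'$ and redundancy $r'$,
then there is an ORAM for $n$ words with overhead $O(g+t')$ and redundancy
$r'+O(n\log\log n/g)$.
The client memory increases by $O(1)$ words.
\end{lemma}

We call the entries of the array \emph{items}.
Every location holds exactly one item, and the \emph{layout} is the permutation
that maps each item to its location.
A main location is a single cell of the server, which contains the value of its
item and nothing else.
The slots are the entries of the given ORAM for $m$ words, which we call the
\emph{cache}.

The operations are divided into \emph{epochs} of $K=m/8$ operations.
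Every epoch has its own pseudorandom permutation $\pi$ of $[n]$.
During the epoch the layout is $\sigma\pi$, where $\sigma$ is initially the
identity and always maps every group to itself.
(Permutations are composed from right to left.)
Some slots are \emph{reserved}.
They hold exactly the items that were requested in the current epoch, and in each
group they are a prefix of the slots.

The permutations $\sigma$ and $\sigma^{-1}$ are stored in two sparse tables.
The value of a key is the offset of its image, and a location that is not a key
is a fixed point.
These tables and the number of reserved slots of each group are kept in a second
ORAM, the \emph{directory}, given by Lemma~\ref{lem:optorama}.
The directory also has room for a third sparse table and for $m$ bits, so it has
$\Theta(n/\ell)$ words.
The cache, the directory, and our permutations use independent keys.

An operation on an item $x$ is performed as follows.
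\begin{enumerate}
\item Compute $p=\sigma(\pi(x))$.
If $p$ is a reserved slot, let $j=p$.
Otherwise, let $j$ be the first unreserved slot in the group of $p$, and reserve
it. In the second case we call the operation \emph{fresh}.
\item If $p$ is a main location, let $u=p$.
Otherwise, let $u$ be a uniformly random main location.
Read cell $u$.
\item Exchange the items in $p$ and $j$, and perform the requested read or write
on slot $j$.
Write cell $u$ back (its value is unchanged if $u\neq p$).
\item Replace $\sigma$ by $(p\;j)\,\sigma$.
This sets at most two values in each of the two tables.
\end{enumerate}
These steps make two direct probes and $O(1)$ calls.
We add dummy calls so that the schedule depends only on $u$.

At the end of an epoch we change the layout to $\pi'$, the permutation of the
next epoch.
This uses two more pseudorandom permutations, which are new in every epoch:
a permutation $\varphi$ of $[n]$, and a permutation $\chi$ of $C$, extended by the
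identity to $[n]$.
Let $Y=\varphi(C)$.
For $p\in Y\setminus C$, let $\mu(p)$ be the first element of
$\varphi^{-1}(p),\varphi^{-2}(p),\ldots$ that is not in $Y$.
The elements up to and including this one are in $C$.
In particular, the sequence leaves $Y$ before it can return to $p$, and
$\mu(p)\in C\setminus Y$.
The map $\mu$ is a bijection from $Y\setminus C$ to $C\setminus Y$, whose inverse
applies $\varphi$ until leaving $C$.
Extend $\mu$ to an involution of $[n]$ that fixes all other locations, and define
$\psi=\mu\chi$.
Then $\psi(C)=Y$, and $\psi$ fixes every location outside $C\cup Y$.
The client can compute $\mu$, $\psi$, and $\psi^{-1}$ without probes.
The \emph{reshuffle} has four phases.
\begin{enumerate}
\renewcommand{\labelenumi}{(R\arabic{enumi})}
\item
Apply $\chi$ to the cache by following its cycles, marking the visited slots in
the directory. This takes $O(m)$ calls.
Then apply $\mu$: for every group, use Lemma~\ref{lem:exchange} with $M=3B$ to
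exchange every main location $p\in Y$ of the group with the slot $\mu(p)$.
The layout is now $\rho=\psi\sigma\pi$.
\item
Build a sparse table $E$ in the directory.
For every key $p$ of the table of $\sigma^{-1}$, insert into $E$ the key $\psi(p)$
with the offset of $\sigma^{-1}(p)$ as its value.
The table of $\sigma^{-1}$ has room for $O(cn/\ell)=O(m)$ entries, so this takes
$O(m)$ calls.
Copy $E$ from the directory to ordinary cells of the server.
\item
Apply $\tau=\pi'\rho^{-1}=\pi'\pi^{-1}\sigma^{-1}\psi^{-1}$ by
Lemma~\ref{lem:permute}, where a slot is read or written by a call to the cache.
To evaluate $\tau(p)$, look up $p$ in the copy of $E$.
If $p$ is a key, $\sigma^{-1}(\psi^{-1}(p))$ is the location with offset $E[p]$ in
the group of $\psi^{-1}(p)$. Otherwise, it is $\psi^{-1}(p)$.
\item
Clear the directory and the workspace.
\end{enumerate}
We give phases (R1), (R2), and (R4) fixed schedules.
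An evaluation of $\tau(p)$ makes $O(1)$ direct probes that depend only on $p$.
Therefore, the schedule of the reshuffle depends only on $\tau$.

The ORAM \emph{fails}, and stops, if one of the following occurs: a fresh
operation finds no unreserved slot in its group, a sparse table overflows,
a group contains more than $3B$ elements of $Y$, or phase (R3) exceeds the $O(n)$
bound of Lemma~\ref{lem:permute}.
If it does not fail and the two inner ORAMs are correct, all its answers are
correct.

For the analysis we define an \emph{ideal process}.
In this process the permutations $\pi,\varphi,\chi$ of all epochs are uniform and
independent, and the adversary is shown the locations $u$ and the permutations
$\tau$.
The items move as described above, but the process never stops.
It ignores the limits on space and time, and if a group has no unreserved slot,
it takes $j$ to be the first unreserved slot of $[n]$.
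The \emph{history} at a given time consists of the coins of the adversary, all
earlier values of $u$ and $\tau$, and the earlier values of $p$ in step~1 during
the current epoch.
The history determines $\sigma$, the reserved slots and their items, and the next
operation.

\begin{lemma}\label{lem:uniform}
In the ideal process, the following holds conditioned on the history.
\begin{enumerate}
\item In a fresh operation, $p$ is a uniformly random unreserved location.
\item In every operation, $u$ is a uniformly random main location.
\item In a reshuffle, $\tau$ is a uniformly random permutation.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain the following invariant: conditioned on the history, the items that
were not requested in the current epoch are arranged uniformly at random in the
unreserved locations.
It holds initially since $\pi$ is uniform.

Consider an operation.
If it is not fresh, no item moves, $p$ is determined by the history, and $u$ is
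chosen independently.
If it is fresh, part~1 follows from the invariant.
All the main locations are unreserved, so they are equally likely to be $p$, and
hence they are equally likely to be $u$. This proves part~2.
Conditioned also on $p$ and $u$, the other unrequested items are arranged
uniformly in the previously unreserved locations other than $p$.
The exchange of $p$ and $j$ is determined by the new history, so the invariant is
preserved.

Now consider a reshuffle, and fix the history.
The set $Y$ is a uniformly random $m$-subset of $[n]$.
Given $\varphi$, the restriction of $\psi=\mu\chi$ to $C$ is a uniformly random
bijection from $C$ to $Y$.
So this restriction is a uniformly random injection from $C$ to $[n]$.
The requested items are in fixed slots, so $\rho$ maps them to $[n]$ by a
uniformly random injection.
Since $\psi$ is independent of $\pi$, the invariant shows that, given $\psi$, the
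layout $\rho$ arranges the other items uniformly in the remaining locations.
It follows that $\rho$ is uniform.

The permutation $\pi'$ is uniform and independent of $\rho$, and
$(\rho,\pi')\mapsto(\pi'\rho^{-1},\pi')$ is a bijection.
Therefore, $\tau$ and $\pi'$ are uniform and independent.
This proves part~3, and also the invariant at the beginning of the next epoch.
\end{proof}

\begin{lemma}\label{lem:failure}
In the ideal process, the probability that one of the conditions for failure
occurs is negligible.
\end{lemma}
\begin{proof}
There are polynomially many epochs, so it suffices to consider one.
By Lemma~\ref{lem:uniform}, an operation is fresh and has a given value of $p$
with conditional probability at most $1/(n-K)\leq2/n$.
So a given group receives $B$ or more fresh operations with probability at most
\[
\binom KB\left(\frac{2G}n\right)^B
\leq\left(\frac{2eKG}{nB}\right)^B=\left(\frac e4\right)^B.
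\]
This is negligible since $B=c^2g=\omega(\log n)$.

The set $Y$ is $(1/g)$-spread.
So a given group contains $3B$ or more elements of $Y$ with probability at most
$\binom G{3B}g^{-3B}\leq(e/3)^{3B}$, which is negligible.

Let $X$ be the set of values of $p$ in the fresh operations of the epoch.
If $S\subseteq X$, the elements of $S$ occur in distinct operations.
A union bound over the choice of these operations gives
$\Pr[S\subseteq X]\leq(2K/n)^{|S|}\leq g^{-|S|}$.
Since $X$ and $Y$ are independent,
\[
\Pr[S\subseteq X\cup Y]\leq
\sum_{S'\subseteq S}\Pr[S'\subseteq X]\Pr[S\setminus S'\subseteq Y]
\leq(2/g)^{|S|}.
\]
At all times, $\sigma$ is a product of transpositions of elements of $C\cup X$.
So the keys of the tables of $\sigma$ and $\sigma^{-1}$ are in $C\cup X$.
The keys of $E$ are in $\psi(C\cup X)\subseteq C\cup X\cup Y$.
By Lemma~\ref{lem:table}, the probability of an overflow is negligible.
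Finally, $\tau$ is uniform, so Lemma~\ref{lem:permute} applies to phase (R3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
The simulator chooses a uniform main location $u$ for every operation and a
uniform permutation $\tau$ for every reshuffle.
It computes the resulting schedule, and replaces every call by the output of the
simulator of the cache or the directory.

We pass from the real execution to the simulated one in three steps, each of which
is noticed by the adversary with negligible advantage.
First, replace the cache and then the directory by a plain array together with its
simulator.
This is allowed since the keys are independent, so the adversary and the rest of
our construction form an adversary against the inner ORAM.
Second, replace the pseudorandom permutations by uniform ones.
The resulting execution agrees with the ideal process until it fails.
Third, replace it by the ideal process, using Lemma~\ref{lem:failure}.
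By Lemma~\ref{lem:uniform}, the access patterns now have the distribution produced
by the simulator.
The same steps show that a failure or a wrong answer has negligible probability.

An epoch, including its reshuffle, makes $O(n)$ direct probes and $O(m)$ calls to
each inner ORAM, and it has $m/8$ operations.
So the overhead is $O(g+t'+\log n)=O(g+t')$.

The main locations take $(n-m)w$ bits and the cache takes $mw+r'$ bits.
The directory and the copy of $E$ take $O(nw/\ell)=O(n\log\log n/g)$ bits.
The workspace of Lemmas~\ref{lem:exchange} and~\ref{lem:permute} is
$O(Gw+n/g)=O(n/g)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $g=2\lceil t\rceil$ and $c=\lceil\log n/\log\log n\rceil$.
Round $n$ up to a multiple of $8Gg$, which costs $\log^{O(1)}n$ bits.
Lemma~\ref{lem:optorama} gives an ORAM for $n/g^2$ words with overhead $O(\log n)$
and total size $O(nw/g^2)=O(n/g)$ bits.
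Apply Lemma~\ref{lem:reduction} to obtain an ORAM for $n/g$ words, and apply it
again to obtain an ORAM for $n$ words.
The overhead is $O(g)$ and the redundancy is $O(n\log\log n/g)$.
\end{proof}

To hide the contents of the cells, an ORAM encrypts a cell anew whenever it is
written.
The usual method stores a nonce in the cell, which would add $\Omega(n\log n)$
bits. We show that this can be avoided.

\begin{lemma}\label{lem:encryption}
Theorem~\ref{thm:upper} remains true if the adversary also sees the contents of
the cells.
\end{lemma}
\begin{proof}
Let $F$ be a pseudorandom function with $w$-bit outputs and an independent key.
Every write of a value $v$ receives a label $z$ that is not used by any other
write, and it stores $v\oplus F(z)$.
The stored values can then be simulated by independent random words.
We need to ensure that the client knows the label of every cell it reads.

Consider first the cells that are not main locations in either application of
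Lemma~\ref{lem:reduction}.
Their total size is $O(n\log\log n/g)$ bits.
For these cells the label is the serial number of the probe.
It is stored in the clear next to the value, which multiplies their size by a
constant.

For a main location $u$, the label is $(a,e,u,k)$, where $a\in\{1,2\}$ identifies
the application of Lemma~\ref{lem:reduction} and $e$ is the epoch.
The value of $u$ at the beginning of an epoch has $k=0$.
It is written by the initialization or by phase (R3) of the previous epoch.
The $k$-th operation of the epoch that probes $u$ writes it with the number $k$,
and phase (R1) writes it with $k=\infty$.
Phases (R1) and (R3) read every main location once and then write it once.
Hence, the labels are distinct, and the client knows them provided that it knows
how many operations of the epoch have probed $u$.

We keep these numbers in one more sparse table, which is cleared after every
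epoch.
The table is probed directly whenever an operation or phase (R1) probes $u$.
The added probes depend only on $u$, so the simulator can produce them.
In the ideal process, the $K$ locations $u$ of an epoch are independent and
uniform among at least $n/2$ locations.
So they form a $(1/g)$-spread set, and Lemma~\ref{lem:table} applies.
Moreover, the probability that some location occurs $\lceil\log n\rceil$ times is
at most $ng^{-\log n}$, which is negligible.
So the numbers fit in $O(\log\log n)$ bits.
\end{proof}

\section{Lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in the oblivious cell probe model of Larsen and
Nielsen~\cite{LarsenN18}.
The client has free access to a private read-only random string $\omega$ and to
the number of the current operation.
Given these, an operation is a finite decision tree that acts on the
\emph{state}, which is the string of $nw+r$ bits held by the client and the
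server.
It suffices that the bound on the overhead holds in expectation.

The idea is as follows.
An item that was read has to move, since otherwise the server notices when it is
read again.
If few items move, the state remembers something about which items were read, and
this takes space.
If most items move, then most items can be read from two disjoint sets of cells,
and this also takes space.
The second argument is in the spirit of the lower bounds for static succinct
structures of Golynski~\cite{Golynski09} and of P\u{a}tra\c{s}cu and
Viola~\cite{PatrascuV10}.
We use Pinsker's inequality in the following form: if the probabilities of an
event under distributions $P$ and $Q$ differ by $\delta$, then
$\KL PQ\geq2\delta^2$.

Write a uniformly random array $D$ using $n$ operations, and then read $n$
independent uniformly random items.
Let $e_j$ be the expected number of probes of the $j$-th read, so
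$\sum_je_j\leq2nt$.
Let $k=\lfloor n/(1000t)\rfloor$.
By averaging over the at least $n/2$ values $a\in[n-k]$, there is an $a$ such that
\begin{equation}\label{eq:window}
\frac1k\sum_{i=1}^ke_{a+i}+e_{a+k+1}\leq8t.
\end{equation}
We call the reads $a+1,\ldots,a+k$ the \emph{window}, and denote their items by
$x_1,\ldots,x_k$.
Let $S_i$ be the state after $i$ reads of the window.
Every entry of $D$ can be recovered from $S_i$ and $\omega$ with negligible error.
So, by Fano's inequality,
\begin{equation}\label{eq:fano}
H(D\mid S_i,\omega)\leq1\qquad(0\leq i\leq k).
\end{equation}

For $1\leq i\leq k+1$ and an item $y$, let $A_i(y)$ be the set of cells that are
probed if $y$ is read in state $S_{i-1}$.
Let $T_i=A_1(x_1)\cup\cdots\cup A_i(x_i)$.
For $i\leq k$, we say that $y$ is \emph{$i$-linked} if
\[
(A_i(y)\setminus T_{i-1})\cap A_{k+1}(y)\neq\emptyset.
\]
Let $\alpha_i$ be the probability that $x_i$ is $i$-linked, and let $\beta_i$ be
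the probability that an independent uniformly random item is $i$-linked.

\begin{lemma}\label{lem:alpha}
$\sum_{i=1}^k\alpha_i\leq k/100$.
\end{lemma}
\begin{proof}
Perform one more read after the window.
Let $L_i$ be the event that this read probes a cell of $T_i\setminus T_{i-1}$.
This event can be tested efficiently from the access patterns.
If the additional read is of $x_i$, then $\Pr[L_i]=\alpha_i$.
If it is of an independent uniform item, then $\sum_i\Pr[L_i]\leq8t$
by~\eqref{eq:window}, since the sets $T_i\setminus T_{i-1}$ are disjoint.
By obliviousness, the two values of $\Pr[L_i]$ differ negligibly.
Thus, $\sum_i\alpha_i\leq8t+o(k)$.
The lemma follows since $t\leq\sqrt n/2000$ implies $8t\leq k/200$.
\end{proof}

\begin{lemma}\label{lem:remember}
$r+1\geq2\sum_{i=1}^k(\alpha_i-\beta_i)^2$.
\end{lemma}
\begin{proof}
Let $U$ consist of $\omega$, $D$, and the items that were read before the window.
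By~\eqref{eq:fano},
\[
H(S_k\mid U)\leq H(S_k\mid\omega,D)
=H(S_k\mid\omega)+H(D\mid S_k,\omega)-nw\leq r+1.
\]
Let $W_i=(U,x_1,\ldots,x_{i-1},S_k)$.
Since $x_i$ is independent of $(U,x_1,\ldots,x_{i-1})$, the chain rule gives
\[
r+1\geq I(x_1,\ldots,x_k;S_k\mid U)=\sum_{i=1}^kI(x_i;W_i).
\]
The variable $W_i$ determines $\omega$, $S_{i-1}$, $T_{i-1}$, and $S_k$, and hence
the set of $i$-linked items.
So the event that $x_i$ is $i$-linked has probability $\alpha_i$ under the joint
distribution of $x_i$ and $W_i$, and probability $\beta_i$ under the product of
their distributions.
By Pinsker's inequality, $I(x_i;W_i)\geq2(\alpha_i-\beta_i)^2$.
\end{proof}

\begin{lemma}\label{lem:duplicate}
If $\beta_i\leq1/10$ and $e_{a+i}\leq32t$ for some $i\leq k$, then $r+1\geq k/8$.
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of $\omega$ and the items that are read up to the end of the
window, and let $y_1,\ldots,y_k$ be additional independent uniform items.
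Let $P$ be the distribution of $(\Gamma,S_0,y_1,\ldots,y_k)$.
Let $Q$ be obtained from $P$ by replacing $S_0$ with an independent uniformly
random string of $nw+r$ bits.
By~\eqref{eq:fano}, $H(S_0\mid\Gamma)\geq I(S_0;D\mid\Gamma)\geq nw-1$ under $P$.
Therefore, $\KL PQ\leq r+1$.

We reveal $S_0$ gradually.
First, reveal $\Gamma$ and the memory of the client, and perform the reads of the
window, revealing the initial content of each cell when it is probed.
Then perform $k$ rounds.
In round $j$, reveal $y_j$ and read it twice, once from a copy of $S_{i-1}$ and
once from a copy of $S_k$, again revealing the probed cells.
Let $V_j$ be everything that was revealed by the end of round $j$, and let $R_j$
be the set of revealed cells.
Here $V_0$ and $R_0=T_k$ refer to the time before the first round.

Fix $V_{j-1}$ and $y_j$.
The states $S_{i-1}$ and $S_k$ are known on the client and on $R_{j-1}$, and they
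are equal to $S_0$ elsewhere.
Under $Q$, the cells outside $R_{j-1}$ are independent and uniform.
Let $f_v$ and $f'_v$ be the conditional probabilities under $Q$ that the first and
the second read of round $j$, respectively, return $v$.
Let $v^*$ be the smallest value that maximizes $f_v$.
Define $F_j$ to be the event that the two reads probe no common cell outside
$R_{j-1}$, they return the same value, and this value is not $v^*$.
This event is determined by $V_j$.

If two computation paths probe disjoint sets of unrevealed cells, then under $Q$
the probability that both are followed is the product of their probabilities.
Also, $f_v\leq1/2$ for every $v\neq v^*$.
Summing over the pairs of paths, we obtain
\begin{equation}\label{eq:half}
Q(F_j\mid V_{j-1},y_j)\leq\sum_{v\neq v^*}f_vf'_v\leq\frac12.
\end{equation}

We next show that $P(F_j)\geq3/4$.
Since $T_{i-1}\subseteq R_{j-1}$, the event $F_j$ fails only if $y_j$ is
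$i$-linked, or one of the reads is wrong, or $D[y_j]=v^*$.
The first two events have total probability at most $1/10+o(1)$.
Let $\gamma$ be the probability of the third.
By~\eqref{eq:window} and the assumption on $e_{a+i}$,
\[
\Ex|R_{j-1}|\leq8tk+(32t+8t)k\leq0.048n.
\]
The array $D$ is independent of $\Gamma,y_1,\ldots,y_{j-1}$.
Given these, the rest of $V_{j-1}$ has a prefix-free encoding, which lists the
memory of the client and then the cells in the order in which they are revealed.
Hence, $H(D\mid V_{j-1})\geq nw-0.01nw-0.048nw$.
On the other hand, $v^*$ is a function of $V_{j-1}$ and $y_j$, and $y_j$ is uniform
and independent of $(D,V_{j-1})$.
Applying Fano's inequality to each entry of $D$ gives
$H(D\mid V_{j-1})\leq n+(1-\gamma)nw$.
Therefore, $\gamma\leq0.058+1/w\leq1/10$, and $P(F_j)\geq3/4$.

By the chain rule for relative entropy, Pinsker's inequality, convexity,
and~\eqref{eq:half},
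\[
\KL PQ\geq\sum_{j=1}^k2\,\Ex_P\Big[\big(P(F_j\mid V_{j-1})-Q(F_j\mid V_{j-1})\big)^2\Big]
\geq2k\left(\frac34-\frac12\right)^2=\frac k8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:alpha}, at most $k/4$ indices $i$ have $\alpha_i>1/25$.
By~\eqref{eq:window}, at most $k/4$ indices have $e_{a+i}>32t$.
Consider the remaining indices, of which there are at least $k/2$.
If one of them has $\beta_i\leq1/10$, then $r+1\geq k/8$ by
Lemma~\ref{lem:duplicate}.
Otherwise, $r+1\geq k(1/10-1/25)^2$ by Lemma~\ref{lem:remember}.
In both cases $r=\Omega(k)=\Omega(n/t)$.
\end{proof}

\end{document}
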